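\documentclass[a4paper, 12pt]{article}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\DeclareMathOperator{\imagpart}{Im}

\begin{document}
\title{\Large
A short proof of the Sagawa--Sunagawa--Yasuda lifespan bound for the
Schr\"odinger equation with a subcritical power nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
Sagawa, Sunagawa and Yasuda found an explicit lower bound, as $\eps\to+0$,
for the lifespan of the solution to
$i\pa_t u+\frac12\Delta u=\lambda|u|^{2\theta/d}u$ on $\R^d$ with
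$u(0)=\eps\varphi$, where $\imagpart\lambda>0$ and $0<\theta<1$.
We give a short proof of their theorem under the same hypotheses.
The solution is stopped when $\int_0^t\|u\|_{L^\infty}^{2\theta/d}d\tau$
reaches a prescribed level, and up to that time $|u|^{2\theta/d}$ is treated
as a given potential. No approximate solution, nonlinear ODE lemma or
bootstrap argument is needed. The same proof covers the critical case
$\theta=1$.

\section{Introduction}\label{sec_intro}
\subsection{Backgrounds}

This note deals with the Cauchy problem
\begin{align}
\left\{\begin{array}{cl}
 i\pa_t u+\frac{1}{2}\Delta u=\lambda |u|^{2\theta/d}u,
 & t>0,\ x\in\R^d,\\[1mm]
 u(0,x)=\eps\varphi(x), & x\in\R^d,
\end{array}\right.
\label{nls}
\end{align}
in which $\lambda\in\C$, $0<\theta\le1$, the function $\varphi$ is fixed and
$\eps>0$ tends to zero. Along a free solution of size $\eps t^{-d/2}$, the
factor $|u|^{2\theta/d}$ has size $\eps^{2\theta/d}t^{-\theta}$, which is not
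integrable at $t=\infty$. So the nonlinearity eventually matters, however
small $\eps$ is. If $\imagpart\lambda>0$ it amplifies the solution, and one
would like to estimate the lifespan $T_\eps$ in terms of $\imagpart\lambda$
and $\varphi$.

For the cubic equation on the line ($d=\theta=1$), Sunagawa \cite{Su} proved
\[
 \liminf_{\eps\to+0}\bigl(\eps^2\log T_\eps\bigr)
 \ge\frac{1}{2\imagpart\lambda\,\|\hat\varphi\|_{L^\infty}^2}
\]
as a special case of a result on derivative nonlinearities. Further cubic
problems were treated by Sagawa and Sunagawa \cite{SaSu} and by Sagawa
\cite{Sag}. In the subcritical range, Sasaki \cite{Sas} obtained an explicit
bound for $d=1$ and $1/2\le\theta<1$, under an extra decay condition on
$\varphi$. Sagawa, Sunagawa and Yasuda \cite{SSY} removed that condition and
reached lower powers and higher dimensions (see also \cite{Thesis}). Their
proof is the only one we know in that generality, and our purpose is to
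replace it by a simpler one.

\subsection{Main result}

We keep the notation of \cite{SSY}. Thus $\op{U}(t)=\exp(\frac{it}{2}\Delta)$
and
\[
 \hat f(\xi)=\op{F}f(\xi)
 =(2\pi)^{-d/2}\int_{\R^d}e^{-iy\cdot\xi}f(y)\,dy .
\]
With $\jb{x}=(1+|x|^2)^{1/2}$, the spaces $H^{s,0}$, $H^{0,s}$ and $\Sigma^s$
are defined by the norms
\[
 \|f\|_{H^{s,0}}=\|\jb{\xi}^s\hat f\|_{L^2},\quad
 \|f\|_{H^{0,s}}=\|\jb{x}^sf\|_{L^2},\quad
 \|f\|_{\Sigma^s}=\|f\|_{H^{s,0}}+\|f\|_{H^{0,s}}.
\]
The lifespan $T_\eps$ is the supremum of those $T>0$ for which \eqref{nls}
has a unique solution with $\op{U}(\cdot)^{-1}u\in C([0,T);\Sigma^s)$.
We take $\varphi\ne0$, since otherwise $T_\eps=\infty$.
Here is the statement to be proved.

\begin{thm}[{\cite[Theorem 1.1]{SSY}}]\label{thm_main}
Suppose that $1\le d\le3$, $0<\theta<1$, $\imagpart\lambda>0$ and
$\varphi\in\Sigma^s$, where
\begin{align}
 d/2<s<\min\{2,1+2\theta/d\}.
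\label{index}
\end{align}
Then
\begin{align}
 \liminf_{\eps\to+0}\bigl(\eps^{2\theta/d}\,T_\eps^{1-\theta}\bigr)
 \ge
 \frac{(1-\theta)d}
 {2\theta\imagpart\lambda\,\|\hat\varphi\|_{L^\infty}^{2\theta/d}}.
\label{goal}
\end{align}
\end{thm}

\begin{rmk}
The range of parameters is exactly that of \cite{SSY}. The questions raised
there, on the optimality of \eqref{goal} and on the cases excluded by
\eqref{index}, are not addressed here.
\end{rmk}

Throughout the paper we assume \eqref{index}, allow $0<\theta\le1$, and write
\[
 b=2\theta/d,\qquad \mu=\imagpart\lambda>0,\qquad
 m=\|\hat\varphi\|_{L^\infty},\qquad G(z)=|z|^bz.
\]

Let us compare the methods. In \cite{Su} and \cite{Sas}, one constructs an
approximate solution and estimates its distance from $u$. In \cite{SSY}, the
profile $A=\op{F}\op{U}(t)^{-1}u$ is shown to solve
$i\pa_tA=\lambda t^{-\theta}G(A)$ up to a remainder. A rough lifespan bound,
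a stability lemma for this nonlinear ODE and an a priori estimate in
$\Sigma^s$ are then established in turn, each by its own continuity argument.

We estimate instead the single scalar function
\begin{align}
 I(t)=\int_0^t\|u(\tau)\|_{L^\infty}^b\,d\tau .
\label{def_I}
\end{align}
If $T_\eps<\infty$, then $I$ passes through every level $L$. Until it does,
Gronwall's inequality gives $\|\op{U}(t)^{-1}u\|_{\Sigma^s}\le C_L\eps$.
This bound never has to be improved, because $C_L$ enters only terms that
vanish as $\eps\to+0$. Regarding $\lambda|u|^b$ as a potential, which
amplifies at a rate of at most $\mu I'$, we shall find for large $t$ that
\[
 \|u(t)\|_{L^\infty}\le(m+o(1))\,\eps\,t^{-d/2}e^{\mu I(t)}.
\]
The left-hand side is $I'(t)^{1/b}$, so \eqref{goal} follows by separating
variables and letting $L\to\infty$.

The tools are all known. The profile $A$ and the use of an integrating factor
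for it are taken from Hayashi and Naumkin \cite{HN}. The exponential bound
for the $\Sigma^s$-norm and the use of an $\eps$-dependent starting time both
occur in \cite[Section 5]{SSY}. Continuation criteria in terms of an integral
such as $I$ are familiar from Beale, Kato and Majda \cite{BKM}. What we add is
the stopping at a level of $I$ and the closed differential inequality for $I$.

The paper is arranged as follows. Sections~\ref{sec_basic} and
\ref{sec_local} contain standard facts whose counterparts in \cite{SSY} are
quoted from the literature; we include proofs in order to be self-contained.
The proof proper is Section~\ref{sec_proof}, which takes the place of
Lemma~2.6 and Sections~3--5 of \cite{SSY}. Section~\ref{sec_critical} records
the outcome for $\theta=1$. The value of the constant $C$ may change at each
occurrence.

\section{Basic lemmas}\label{sec_basic}

Since $s>d/2$, we have $\jb{x}^{-s}\in L^2$, and the Cauchy--Schwarz
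inequality gives
\begin{align}
 \|\op{U}(t)f\|_{L^\infty}+\|\hat f\|_{L^\infty}\le C\|f\|_{\Sigma^s},
\label{sobolev}
\end{align}
both functions on the left being continuous. For $t>0$ put
\[
 \op{W}(t)\phi(\xi)=(it)^{d/2}e^{-it|\xi|^2/2}\phi(t\xi).
\]
Expanding the square in the kernel $(2\pi it)^{-d/2}e^{i|x-y|^2/(2t)}$ of
$\op{U}(t)$, we obtain
\begin{align}
 \op{W}(t)\phi=\op{F}\bigl[e^{i|y|^2/(2t)}\,\op{U}(t)^{-1}\phi\bigr].
\label{factor}
\end{align}
The first lemma is the classical asymptotic formula for the free evolution
(cf.\ \cite{Do}, \cite{HN}). We need no rate of convergence.

\begin{lem}\label{lem_free}
There is a function $\omega$, with $\omega(t)\to0$ as $t\to\infty$, such that
\[
 \bigl\|\op{W}(t)\phi-\op{F}\op{U}(t)^{-1}\phi\bigr\|_{L^\infty}
 \le\omega(t)\,\|\op{U}(t)^{-1}\phi\|_{\Sigma^s}
 \qquad(t>0).
\]
\end{lem}

\begin{proof}
By \eqref{factor} and the Cauchy--Schwarz inequality we may take
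$\omega(t)=\|(e^{i|y|^2/(2t)}-1)\jb{y}^{-s}\|_{L^2}$. This tends to zero by
dominated convergence.
\end{proof}

The second lemma is the usual fractional chain rule (see \cite{GOV},
\cite{HN}). We prove it by finite differences, using the telescoping sum
behind Marchaud's inequality \cite{Ma}.

\begin{lem}\label{lem_chain}
If $t\ge0$ and $\op{U}(t)^{-1}\phi\in\Sigma^s$, then
\[
 \|\op{U}(t)^{-1}G(\phi)\|_{\Sigma^s}
 \le C\|\phi\|_{L^\infty}^b\|\op{U}(t)^{-1}\phi\|_{\Sigma^s},
\]
with $C$ depending only on $d$, $\theta$ and $s$.
\end{lem}

\begin{proof}
It is enough to show that
\begin{align}
 \|G(v)\|_{H^{s,0}}\le C\|v\|_{L^\infty}^b\|v\|_{H^{s,0}}.
\label{chain}
\end{align}
Indeed, $v=\phi$ gives the $H^{s,0}$-part of the claim. The $H^{0,s}$-part is
trivial for $t=0$. For $t>0$ it follows on taking $v=\op{W}(t)\phi$, since
\[
 \op{W}(t)G(\phi)=t^{-\theta}G(v),\qquad
 t^{-\theta}\|v\|_{L^\infty}^b=\|\phi\|_{L^\infty}^b,
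\]
and since \eqref{factor} gives
$\|\op{U}(t)^{-1}\psi\|_{H^{0,s}}=\|\op{W}(t)\psi\|_{H^{s,0}}$ for every
$\psi$.

To prove \eqref{chain}, normalize $\|v\|_{L^\infty}=1$ and set
$q=\min\{2,1+b\}$. Let $\delta_hv(x)=v(x+h)-v(x)$, and let $[\,\cdot\,]_r$
denote the $L^r$-norm for the measure $|h|^{-d-2s}dx\,dh$ on
$\R^d\times\R^d$. As $0<s<2$, Plancherel's theorem gives
$[\delta_h^2w]_2=c\,\||\xi|^s\hat w\|_{L^2}$ for all $w\in L^2$, with
$0<c<\infty$. On the unit disc, the real derivative of $G$ is bounded and
H\"older continuous of order $q-1$. Taylor expansion at $v(x+h)$ therefore
yields
\[
 |\delta_h^2(G\circ v)(x)|\le
 C\bigl(|\delta_h^2v(x)|+|\delta_hv(x)|^q+|\delta_hv(x+h)|^q\bigr).
\]
Next, iterating $2\delta_h=\delta_{2h}-\delta_h^2$ and using the boundedness
of $v$, we get $\delta_hv=-\sum_{k\ge0}2^{-k-1}\delta_{2^kh}^2v$. Rescaling
$h$ in each term gives
\[
 [\delta_hv]_{2q}\le\sum_{k\ge0}2^{-k-1}2^{ks/q}\,[\delta_h^2v]_{2q}
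 \le C[\delta_h^2v]_2^{1/q},
\]
because $s<q$ and $|\delta_h^2v|\le4$. Hence
$[\delta_h^2(G\circ v)]_2\le C[\delta_h^2v]_2$. Together with
$\|G(v)\|_{L^2}\le\|v\|_{L^2}$, this is \eqref{chain}.
\end{proof}

\section{A continuation criterion}\label{sec_local}

We need the local theory in the following form. The proof is Kato's
contraction argument in a weaker metric \cite{Ka}.

\begin{prp}\label{prp_local}
Problem \eqref{nls} has a unique maximal solution, and $T_\eps>0$. The
function $I$ in \eqref{def_I} is of class $C^1$ on $[0,T_\eps)$, and
\begin{align}
 \|\op{U}(t)^{-1}u(t)\|_{\Sigma^s}\le\eps\|\varphi\|_{\Sigma^s}e^{CI(t)}
\label{gronwall}
\end{align}
there, with $C$ independent of $\eps$ and $t$. If $T_\eps<\infty$, then
$I(t)\to\infty$ as $t\to T_\eps$.
\end{prp}

\begin{proof}
In terms of $f(t)=\op{U}(t)^{-1}u(t)$, the problem reads
\begin{align}
 f(t)=\eps\varphi
 -i\lambda\int_0^t\op{U}(\tau)^{-1}G\bigl(\op{U}(\tau)f(\tau)\bigr)\,d\tau .
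\label{duhamel}
\end{align}
Let $B_K$ be the closed ball of radius $K$ in $\Sigma^s$, equipped with the
$L^2$-distance. It is complete by weak compactness. On $B_K$, the map
$g\mapsto\op{U}(\tau)^{-1}G(\op{U}(\tau)g)$ is bounded in $\Sigma^s$ and
Lipschitz in $L^2$, uniformly in $\tau$. This follows from \eqref{sobolev},
Lemma~\ref{lem_chain} and the fact that $G$ is locally Lipschitz. Along a
continuous curve in $B_K$, the integrand in \eqref{duhamel} is thus continuous
in $L^2$ and bounded in $\Sigma^s$. Hence it is weakly continuous and Bochner
integrable in $\Sigma^s$, and its primitive is continuous in $\Sigma^s$.

Given data in $B_K$ at any time $t_1\ge0$, the contraction principle in
$C([t_1,t_1+\delta];B_{2K})$ now provides a solution, with $\delta>0$
depending on $K$ but not on $t_1$. Uniqueness follows from the Lipschitz bound
and Gronwall's inequality. In particular, $\|f(t)\|_{\Sigma^s}$ is unbounded
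if $T_\eps<\infty$. Since $u$ is continuous with values in
$H^{s,0}\subset L^\infty$, the function $I$ is $C^1$. Finally,
\eqref{duhamel} and Lemma~\ref{lem_chain} give
\[
 \|f(t)\|_{\Sigma^s}\le\eps\|\varphi\|_{\Sigma^s}
 +C\int_0^tI'(\tau)\|f(\tau)\|_{\Sigma^s}\,d\tau .
\]
Gronwall's inequality yields \eqref{gronwall}, and with it the last assertion.
\end{proof}

Put $A(t,\xi)=\op{F}[\op{U}(t)^{-1}u(t)](\xi)$. For each $\xi$, the functional
$g\mapsto\hat g(\xi)$ is bounded on $\Sigma^s$. Applying it to
\eqref{duhamel}, we see that $A(\cdot,\xi)$ is $C^1$ and that
\begin{align}
 i\pa_tA=\lambda\op{F}\op{U}(t)^{-1}G(u),\qquad A(0,\xi)=\eps\hat\varphi(\xi).
\label{profile}
\end{align}

\section{A differential inequality in the large time}\label{sec_proof}

The following proposition contains both the subcritical and the critical
lifespan bounds.

\begin{prp}\label{prp_key}
Let $0<\theta\le1$ and $\varphi\in\Sigma^s\setminus\{0\}$, with $s$ as in
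\eqref{index}. Then
\[
 \liminf_{\eps\to+0}\ \eps^b\int_1^{T_\eps}\frac{dt}{t^\theta}
 \ge\frac{1}{b\mu m^b}.
\]
\end{prp}

\begin{proof}
The integral is infinite when $T_\eps=\infty$, so we consider only those
$\eps$ for which $T_\eps<\infty$. Fix $L>0$. By Proposition~\ref{prp_local},
there is a time $T<T_\eps$ with $I(T)=L$. Below, $C$ may depend on $L$ but
not on $\eps$. The symbol $o$ refers to $\eps\to+0$ with $L$ fixed, uniformly
in $t$ and $\xi$.

On $[0,T]$, it follows from \eqref{gronwall}, Lemma~\ref{lem_chain} and
\eqref{sobolev} that
\begin{align}
 \|\op{U}(t)^{-1}u\|_{\Sigma^s}\le C\eps,\qquad
 \|\op{U}(t)^{-1}G(u)\|_{\Sigma^s}\le C\eps I'(t),\qquad
 I'(t)\le C\eps^b .
\label{bounds}
\end{align}
Set $t_*=\eps^{-b/2}$. The last bound gives $L\le C\eps^bT$, so that
$1<t_*<T$ for small $\eps$. It also gives $I(t_*)\le C\eps^{b/2}=o(1)$.
Integrating \eqref{profile} and using \eqref{sobolev}, we get
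\begin{align}
 |A(t_*,\xi)|\le m\eps+C\eps I(t_*)=(m+o(1))\eps .
\label{start}
\end{align}

Now let $t\in[t_*,T]$, and put
\[
 v(t,\xi)=\op{W}(t)u(t)(\xi),\qquad V(t,\xi)=|u(t,t\xi)|^b .
\]
Then $\op{W}(t)G(u)=Vv$ and $0\le V\le I'(t)$. We apply Lemma~\ref{lem_free}
to $u$ and to $G(u)$. Since $t_*\to\infty$, \eqref{bounds} and
\eqref{profile} give
\begin{align}
 A=v+o(\eps),\qquad i\pa_tA=\lambda Vv+o(\eps)I'(t).
\label{two}
\end{align}
Hence, for each $\xi$, the profile solves the linear equation
\[
 i\pa_tA=\lambda VA+R,\qquad |R|\le o(\eps)I'(t).
\]
For $t_*\le\tau\le t$, its propagator $\exp(-i\lambda\int_\tau^tV)$ has
modulus $\exp(\mu\int_\tau^tV)\le e^{\mu I(t)}$. Moreover
$\int_{t_*}^T|R|\,d\tau\le o(\eps)L$. So variation of constants and
\eqref{start} yield
\[
 |A(t,\xi)|\le e^{\mu I(t)}\Bigl(|A(t_*,\xi)|+\int_{t_*}^T|R|\,d\tau\Bigr)
 \le(m+o(1))\,\eps\,e^{\mu I(t)}.
\]
By \eqref{two}, $v$ obeys the same bound. But
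$\|v(t)\|_{L^\infty}^b=t^\theta I'(t)$, and therefore
\[
 e^{-b\mu I(t)}I'(t)\le(m^b+o(1))\,\frac{\eps^b}{t^\theta}
 \qquad(t_*\le t\le T).
\]
Integration over $[t_*,T]\subset[1,T_\eps]$ gives
\[
 \frac{e^{-b\mu I(t_*)}-e^{-b\mu L}}{b\mu}
 \le(m^b+o(1))\,\eps^b\int_1^{T_\eps}\frac{dt}{t^\theta}.
\]
Recalling that $I(t_*)=o(1)$, we let first $\eps\to+0$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For $\theta<1$ we have
$\int_1^{T_\eps}t^{-\theta}dt\le T_\eps^{1-\theta}/(1-\theta)$.
Proposition~\ref{prp_key} thus gives
\[
 \liminf_{\eps\to+0}\bigl(\eps^b\,T_\eps^{1-\theta}\bigr)
 \ge\frac{1-\theta}{b\mu m^b},
\]
which is \eqref{goal} because $b=2\theta/d$.
\end{proof}

\section{The critical case}\label{sec_critical}

For $\theta=1$, the bound below is stated in \cite[Theorem 6.1]{SSY} with an
indication of its proof. Here it requires no further work.

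\begin{thm}\label{thm_critical}
Suppose that $1\le d\le3$, $\theta=1$, $\imagpart\lambda>0$ and
$\varphi\in\Sigma^s$, where $d/2<s<\min\{2,1+2/d\}$. Then
\[
 \liminf_{\eps\to+0}\bigl(\eps^{2/d}\log T_\eps\bigr)
 \ge\frac{d}{2\imagpart\lambda\,\|\hat\varphi\|_{L^\infty}^{2/d}}.
\]
\end{thm}

\begin{proof}
In Proposition~\ref{prp_key} we now have $b=2/d$, and the integral equals
$\log T_\eps$.
\end{proof}

\end{document}
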